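# The fastest approach to thermal fermion emission in two-dimensional black hole space-times

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how fast the massless fermion radiation of a two-dimensional black hole can become thermal. The observables are the inclusive probabilities for detecting fermions and antifermions in given positive energy states, delayed by a time $y_0$. Such states have long tails, and their approach to equilibrium has therefore been expected to be slow. For the dilatonic black hole, and for the Schwarzschild black hole formed by a null shell, we prove that the optimal law is doubly exponential, $\exp(-c\,e^{\lambda y_0/2})$, where $\lambda$ is the surface gravity. No inclusive probability converges faster than all laws of this form, and a dense set of one-particle states attains such a law. We also find the optimal laws for states with exponentially decreasing energy distributions and for states of bounded energy. The effect is due to Fermi statistics: for a scalar field, no wave packet converges even exponentially.

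PACS numbers: 04.62.+v, 04.70.Dy, 11.10.Kk.

## 1 Introduction

The radiation of a black hole formed by collapse becomes thermal at late times [1]. This limit has been established in many settings [2], but less is known about the rate at which it is reached. The rate depends on the observable. For massive bosons in Schwarzschild–de Sitter space-time, Drouot [3] proved exponential convergence for fields smeared with compactly supported data. In the dilatonic black hole of Callan *et al.* [4] the energy flux also converges exponentially. A particle counter is a different kind of observable, because it is attached to a positive energy wave function. Such a function has tails reaching back to times before the collapse [5].

Wanders [6], building on work with Gallay [7], studied particle counters for massless fermions in the black hole of Ref. [4]. He expressed the inclusive detection probabilities as determinants and bounded their distance from the thermal values in terms of these tails. For tails $|y|^{-m}$ his bound is of order $y_0^{1/2-m}$, where $y_0$ is the delay of the detection. He concluded that counting rates become thermal more slowly than the flux. For a scalar field and a collapsing null shell, Anderson, Clark, Fabbri and Good [8] found a correction of order $1/y_0$ to the number of particles in Hawking's wave packets. These results give upper bounds or treat particular packets. They leave open which rates are possible.

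Our purpose is to answer this question. For states of bounded energy we confirm that exponential convergence is impossible, and we find the exact limit on the rate. Without this restriction the conclusion of Ref. [6] fails. A dense set of finite energy states converges doubly exponentially, far faster than the flux, and we prove that their rate is optimal.

Two facts produce these states. The deviation of the fermion two-point function from its thermal form is antisymmetric, so that the tail of the imaginary part of a wave function cannot contribute on its own. Moreover, near the horizon this deviation is antiperiodic in imaginary time, and the real part of the wave function can be made orthogonal to all such functions. The second step uses the device by which Stieltjes [9] constructed a function with vanishing moments. The antiperiodicity was already exploited in Ref. [6], to a different end.

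Section 2 describes the backgrounds and the two-point function, and Section 3 the inclusive probabilities. In Section 4 we sharpen the bound of Ref. [6] and treat states of bounded energy. Section 5 contains our main result. Bosons are considered in Section 6 and conclusions are drawn in Section 7. Technical proofs are given in four Appendices.

## 2 Fermion field in a collapse background

We set the surface gravity $\lambda$ equal to $1$, so that the inverse Hawking temperature is $\beta=2\pi$. Let $x$ and $y$ be the incoming and outgoing retarded coordinates. The geometry enters only through the ray-tracing function $x(y)$. It is smooth, has $x'>0$, and maps the real line onto the exterior $x<0$ of the horizon. We write

$$x(y)=-\varphi(e^{-y})\tag{2.1}$$

and consider two conditions.

**(A)** $\varphi$ is analytic near $0$, with $\varphi(0)=0$ and $\varphi'(0)>0$, and $x'(y)\to1$ as $y\to-\infty$.

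**(B)** $x$ continues to an injective analytic function in the strip $S=\{|\mathrm{Im}\,y|<\pi\}$. There is an integer $J$ such that every horizontal line in $S$ splits into at most $J$ intervals on which both $\mathrm{Re}\,x$ and $\mathrm{Im}\,x$ are monotone.

Condition (A) is assumed throughout. It restricts the collapse only near the horizon and in the remote past. Condition (B) will be mentioned when it is used. The dilatonic black hole has $\varphi(U)=\ln(1+U)$ [6], and the two-dimensional Schwarzschild black hole formed by a null shell has $\varphi e^{\varphi}=U$ [10]. Both satisfy (A), and Appendix B shows that both satisfy (B).

The right-moving fields are related by $\psi_{\rm out}(y)=\sqrt{x'(y)}\,\psi_{\rm in}(x(y))$ [6,7]. For the smeared field $\psi(g)=\int\psi\,g$ this means $\psi_{\rm out}(g)=\psi_{\rm in}(Vg)$, where $V$ is the isometry of $L^2(\mathbb R)$ given by

$$(Vg)(x(y))=g(y)/\sqrt{x'(y)},\qquad (Vg)(x)=0\quad(x>0).\tag{2.2}$$

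Our conventions are $\langle g_1,g_2\rangle=\int g_1^*g_2$ and $\hat g(k)=(2\pi)^{-1/2}\int g(y)e^{-iky}dy$. A function of $k$, used as an operator, multiplies $\hat g$. Let $P_-$ be the projector onto $k<0$. In the incoming vacuum,

$$\big\langle\psi_{\rm out}(g_1)^\dagger\psi_{\rm out}(g_2)\big\rangle=\langle g_1,Qg_2\rangle,\qquad Q=V^\dagger P_-V.\tag{2.3}$$

The horizon approximation $x=-e^{-y}$ replaces $Q$ by the Fermi function $n(k)=(1+e^{2\pi k})^{-1}$. The deviation from equilibrium is thus described by $D=Q-n(k)$, whose kernel is the smooth function

$$D(y_1,y_2)=\frac1{2\pi i}\left[\frac{\sqrt{x'(y_1)x'(y_2)}}{x(y_1)-x(y_2)}-\frac1{2\sinh\frac12(y_1-y_2)}\right].\tag{2.4}$$

Three properties of $D$ will be needed.

(i) $D$ is self-adjoint and $\|D\|\le1$, since $Q$ and $n(k)$ both lie between $0$ and $1$. Its kernel is purely imaginary, so that

$$\langle u,Du\rangle=0\qquad\text{for real }u.\tag{2.5}$$

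(ii) There are constants $Y>0$ and $M\ge1$ such that $F(w)=D(\cdot,w)$ continues to an analytic $L^2$-valued function for $\mathrm{Re}\,w\ge Y$, with

$$F(w+2\pi i)=-F(w),\qquad \|F(w)\|\le Me^{-\mathrm{Re}\,w/2}.\tag{2.6}$$

Furthermore $|D(y_1,y_2)|\le M^2e^{-(y_1+y_2)/2}$ for $y_1,y_2\ge Y$.

(iii) If (B) holds, there is a bounded operator $E$ such that

$$D=e^{-\pi|k|}\,E\,e^{-\pi|k|}.\tag{2.7}$$

Properties (ii) and (iii) are proved in Appendices A and B.

## 3 Inclusive probabilities and their thermal limit

A one-particle state is a normalized $f\in L^2(\mathbb R_+)$. Its wave function is

$$\tilde f(y)=(2\pi)^{-1/2}\int_0^\infty f(k)e^{iky}\,dk.\tag{3.1}$$

Consider $N$ fermions in orthonormal states and $\bar N$ antifermions in orthonormal states, with $N+\bar N\ge1$. Let $e_1,\dots,e_N$ be the fermion wave functions, and let $e_{N+1},\dots,e_{N+\bar N}$ be the complex conjugates of the antifermion wave functions. The $e_i$ are orthonormal. We delay all of them by $y_0$, using $(T_{y_0}g)(y)=g(y-y_0)$. The inclusive probability of detecting the delayed configuration is denoted by $W(y_0)$.

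The operators $p_i=\psi_{\rm out}(T_{y_0}e_i)^\dagger\psi_{\rm out}(T_{y_0}e_i)$ are commuting projectors. A fermion is detected by $p_i$ and an antifermion by $1-p_i$. By Wick's theorem the expectation of a product of distinct $p_i$ is the corresponding principal minor of the matrix of $Q$. Expanding the factors $1-p_i$ gives the determinant formula of Ref. [6] in the form

$$W(y_0)=(-1)^{\bar N}\det\big\langle e_i,(\nu+D_{y_0})e_j\big\rangle,\qquad D_{y_0}=T_{y_0}^\dagger DT_{y_0},\tag{3.2}$$

where

$$\nu=n(k)-P_-=\mathrm{sign}(k)\,n(|k|).$$

The thermal probability $W^{\rm H}$ is obtained by dropping $D_{y_0}$. It is a product of two Gram determinants with weight $n(k)$, so that $W^{\rm H}>0$. Both $W$ and $W^{\rm H}$ are unchanged when fermions and antifermions are exchanged [6]. We study

$$\Delta W(y_0)=W(y_0)-W^{\rm H}.$$

The operators $\nu$ and $\nu+D_{y_0}$ have norm at most $1$. Along the segment joining them, all cofactors of the matrix in (3.2) are therefore bounded by $1$, and

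$$|\Delta W(y_0)|\le\sum_{i,j}|\langle e_i,D_{y_0}e_j\rangle|.\tag{3.3}$$

Nothing is detected long before the collapse: $W(y_0)\to0$ as $y_0\to-\infty$ (Appendix C). Hence **$\Delta W$ never vanishes identically**. Our lower bounds for fermions rest on this fact.

## 4 Slow approach to the thermal radiation

We measure the tail of a function $g$ by

$$\Theta_{y_0}(g)=\left[\int_{-\infty}^{Y-y_0}|g|^2dy\right]^{1/2}+M\int_{Y-y_0}^\infty e^{-(y+y_0)/2}|g(y)|\,dy.\tag{4.1}$$

Split $T_{y_0}g_1$ and $T_{y_0}g_2$ at $y=Y$. The term with two left parts is bounded by (i), the mixed terms by (2.6), and the term with two right parts by the pointwise bound in (ii). The result is $|\langle g_1,D_{y_0}g_2\rangle|\le\Theta_{y_0}(g_1)\Theta_{y_0}(g_2)$, and (3.3) gives

$$|\Delta W(y_0)|\le\Big[\sum_i\Theta_{y_0}(e_i)\Big]^2.\tag{4.2}$$

For $y_0\ge2Y$ and $\|g\|=1$, the Schwarz inequality on each side of $-y_0/2$ yields

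$$\Theta_{y_0}(g)\le C\left[\int_{-\infty}^{-y_0/2}|g|^2dy\right]^{1/2}+Ce^{-y_0/4}.\tag{4.3}$$

Here and below $C$ and $c$ denote positive constants independent of $y_0$.

The bound (4.2) is quadratic in the tails, whereas the bound of Ref. [6] contains a linear term. The quadratic order is the right one. Suppose that $\tilde f(y)=(A+o(1))|y|^{-m}e^{i\epsilon y}$ as $y\to-\infty$, with $A\neq0$, $m>\frac12$ and $\epsilon>0$. We show in Appendix C that the one-particle probability obeys

$$\Delta W(y_0)\sim-\,n(\epsilon)\,\frac{|A|^2}{2m-1}\;y_0^{1-2m}.\tag{4.4}$$

The exponent is twice that of the bound in Ref. [6]. A bosonic formula of the same type, with $m=1$, was found in Ref. [8].

We now determine all the rates that can be achieved with states of bounded energy, that is, with functions $f$ of bounded support.

**(I)** *Let $\omega\ge0$ be nondecreasing, and fix $N$ and $\bar N$. There are states of bounded energy such that $|\Delta W(y_0)|\le Ce^{-\omega(y_0)}$ for $y_0>0$ if and only if*

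$$\int_1^\infty\frac{\omega(y)}{y^2}\,dy<\infty.\tag{4.5}$$

We use two classical theorems of Paley and Wiener and of Ingham [11].

(a) A nonzero entire function $\Phi$ of exponential type which is bounded on the real axis satisfies $\int\ln|\Phi(y)|\,(1+y^2)^{-1}dy>-\infty$. The same holds for a nonzero function which is bounded and analytic in a half-plane bordering the real axis and continuous up to that axis.

(b) If a nondecreasing $\omega$ satisfies (4.5), then every interval supports a nonzero $f$ with $|\tilde f(y)|\le Ce^{-\omega(|y|)}$.

The operator $T_{y_0}$ multiplies $\hat g$ by $e^{-iky_0}$. For states of bounded energy, the entries of (3.2) are therefore entire functions of $y_0$ of exponential type, and so is $\Delta W$. This function is bounded on the real axis and is not identically zero. By (a), condition (4.5) is necessary.

Conversely, apply (b) to $\omega(2y)+\ln(1+y)$, with disjoint energy intervals for the different states. Then (4.2) and (4.3) give $|\Delta W|\le C(e^{-2\omega(y_0)}+e^{-y_0/2})$. Since $\omega(y)/y\le\int_y^\infty\omega(t)t^{-2}dt\to0$, this proves (I).

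For bounded energies, then, $\exp(-y_0/\ln^2y_0)$ is a possible rate and $\exp(-y_0/\ln y_0)$ is not.

## 5 Fastest approach to the thermal radiation

We now admit arbitrarily high energies. For $\tau\ge0$ let $\mathcal H_\tau$ be the set of states with $\int_0^\infty e^{2\tau k}|f(k)|^2dk<\infty$, and put

$$\alpha=\frac{\pi}{2\pi+2\tau}.\tag{5.1}$$

The set $\mathcal H_0$ contains all states and corresponds to $\alpha=\frac12$. Our main result has two complementary parts.

**(II)** *Assume (B). For all $N,\bar N$ and all states in $\mathcal H_\tau$,*

$$\limsup_{y_0\to\infty}\;e^{-\alpha y_0}\ln|\Delta W(y_0)|>-\infty.\tag{5.2}$$

**(III)** *Assume that $\tau>0$ or that (B) holds. There is a set of finite energy states in $\mathcal H_\tau$, dense among all one-particle states, each of which satisfies*

$$|\Delta W(y_0)|\le C\exp(-c\,e^{\alpha y_0})\tag{5.3}$$

*for some $C,c>0$. The same bound is attained by configurations of $N$ fermions and $\bar N$ antifermions in $\mathcal H_\tau$ whenever $|N-\bar N|\le1$.*

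A preliminary delay of the states by $a$ multiplies $c$ by $e^{\alpha a}$. Every value of $c$ is therefore attainable, while (5.2) says that no fixed configuration attains all of them.

We begin with (II). By (2.7) the entries of $D_{y_0}$ continue to complex $y_0$ as

$$\big\langle e^{-\pi|k|-iky_0^*}\,e_i,\;E\,e^{-\pi|k|-iky_0}\,e_j\big\rangle.\tag{5.4}$$

For states in $\mathcal H_\tau$ these functions are analytic and bounded in the strip $|\mathrm{Im}\,y_0|<\pi+\tau=\pi/(2\alpha)$. Hence $\Phi(\zeta)=\Delta W(\alpha^{-1}\ln\zeta)$ is analytic and bounded for $\mathrm{Re}\,\zeta>0$.

Suppose that (5.2) fails. Then, for every $c$, the function $e^{c\zeta}\Phi(\zeta)$ is bounded on the line $\mathrm{Re}\,\zeta=1$ and on the real half-line $\zeta\ge1$. It grows at most exponentially, so the Phragmén–Lindelöf principle shows that it is bounded in the two quadrants between these lines. The maximum principle in the half-plane $\mathrm{Re}\,\zeta\ge1$ now gives

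$$|\Phi(\zeta)|\le e^{-c(\mathrm{Re}\,\zeta-1)}\sup|\Phi|.$$

Letting $c\to\infty$ we obtain $\Delta W\equiv0$, which was excluded in Section 3. This proves (II).

The proof of (III) takes four steps. First we remove the imaginary part of the wave function from the problem. Write $\tilde f=r+is$ with $r$ and $s$ real. By (2.5) the terms $\langle r,D_{y_0}r\rangle$ and $\langle s,D_{y_0}s\rangle$ vanish. Only the mixed terms remain, and the one-particle probability satisfies

$$|\Delta W(y_0)|=|\langle\tilde f,D_{y_0}\tilde f\rangle|\le2\,\|DT_{y_0}r\|.\tag{5.5}$$

Positivity of the energy puts no constraint on $r$. Any real $r\in L^2$ is the real part of the wave function of $f=2\hat r|_{k>0}$. The unavoidable tail can be carried entirely by $s$, which does not appear on the right of (5.5).

In the second step we choose $r$ so that its central part does not contribute either. Let $\rho$ be an entire function, real on the real axis, with Gaussian decrease in every horizontal strip of the size used below. We take

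$$r(y)=\rho(y+i\pi)+\rho(y-i\pi),\qquad f(k)=4\cosh(\pi k)\,\hat\rho(k),\tag{5.6}$$

with $\rho$ scaled so that $\|f\|=1$. The continuation of $f$ vanishes at the fermionic Matsubara frequencies $k=i(l+\frac12)$, $l\in\mathbb Z$.

Integrate $F(w-i\pi)\rho(w-y_0)$ around the half-strip $\mathrm{Re}\,w\ge Y$, $|\mathrm{Im}\,w|\le\pi$. Because $F$ is antiperiodic, the two horizontal sides combine to give $F(y)r(y-y_0)$. Thus

$$\int_Y^\infty F(y)\,r(y-y_0)\,dy=-i\int_{-\pi}^{\pi}F(Y+it-i\pi)\,\rho(Y-y_0+it)\,dt.\tag{5.7}$$

The left side is $D$ applied to the part of $T_{y_0}r$ lying in $y>Y$. For the other part we use $\|D\|\le1$. This gives, under (A) alone,

$$\|DT_{y_0}r\|\le\left[\int_{-\infty}^{Y-y_0}r^2dy\right]^{1/2}+2\pi M\max_{|t|\le\pi}|\rho(Y-y_0+it)|.\tag{5.8}$$

A simple example is $\rho\propto e^{-y^2/2}$, for which we obtain, when $y_0\ge Y$,

$$f(k)\propto\cosh(\pi k)\,e^{-k^2/2},\qquad|\Delta W(y_0)|\le Ce^{-(y_0-Y)^2/2}.\tag{5.9}$$

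Since $f(0)\ne0$, this wave function has a tail of order $1/|y|$. Its detection probability nevertheless converges at a Gaussian rate.

When (B) holds, only the values of $\rho$ on the real axis matter. Let $g\in L^2$ and $u=Dg$. By (2.7), $\|e^{\pi|k|}u\|\le C\|g\|$. So $u$ is analytic in $S$ with square integrable boundary values, and

$$\big(2\cosh(\pi k)\,u\big)(y)=u(y+i\pi)+u(y-i\pi).$$

For real $y>Y$ we also have $u(y)=\langle F(y),g\rangle$. Hence $u(w)=\langle F(w^*),g\rangle$ throughout the part of $S$ with $\mathrm{Re}\,w>Y$, and this function is antiperiodic. It follows that $2\cosh(\pi k)u$ vanishes for $y>Y$. Since $\langle g,DT_{y_0}r\rangle=\langle2\cosh(\pi k)u,T_{y_0}\rho\rangle$, we conclude that

$$\|DT_{y_0}r\|\le C\left[\int_{-\infty}^{Y-y_0}\rho^2dy\right]^{1/2}.\tag{5.10}$$

For the dilatonic black hole, a reduction to left tails of this kind is contained in formula (5.5) of Ref. [6].

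In the third step we make $\rho$ decrease as fast as $\mathcal H_\tau$ allows. We take the convolution

$$\rho=\chi*\rho_\alpha,\qquad\rho_\alpha(y)=\exp(-y^2-\cosh\alpha y),\tag{5.11}$$

where $\chi$ is real, smooth and compactly supported. For real $y$ and $t$,

$$|\rho_\alpha(y+it)|=\exp\big(t^2-y^2-\cos(\alpha t)\cosh(\alpha y)\big).\tag{5.12}$$

The cosine is nonnegative for $|t|\le\pi+\tau$, so $\rho_\alpha$ and $\rho$ have Gaussian decrease in this closed strip. Shifting the Fourier integral to its edges gives $|\hat\rho_\alpha(k)|\le Ce^{-(\pi+\tau)|k|}$. Thus $e^{\tau k}f(k)$ decreases faster than any power, and $f$ is a finite energy state in $\mathcal H_\tau$.

If $\tau>0$, then $\cos(\alpha t)\ge\cos(\alpha\pi)>0$ for $|t|\le\pi$, and we use (5.8). If $\tau=0$, we use (5.10). In both cases

$$\|DT_{y_0}r\|\le C\exp(-c\,e^{\alpha y_0}),\tag{5.13}$$

and (5.3) follows from (5.5).

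These states are dense. The function $\cosh(\pi k)\hat\rho_\alpha(k)$ is entire and not identically zero, so its zeros are isolated. No nonzero real function can therefore be orthogonal to all the $r$ obtained by varying $\chi$. These $r$ are thus dense in the real space $L^2(\mathbb R)$, and $r\mapsto\hat r|_{k>0}$ is a real-linear isomorphism of that space onto $L^2(\mathbb R_+)$.

The last step concerns several particles. By the symmetry between fermions and antifermions we may suppose that $\bar N=N$ or $\bar N=N-1$. Even functions $\chi$ give an infinite dimensional real vector space of real functions $f$. In an $N$-dimensional subspace we choose an orthonormal basis that diagonalizes the Fermi function:

$$\int_0^\infty f_if_j\,n(k)\,dk=n_i\,\delta_{ij}.\tag{5.14}$$

We put the fermions in $f_1,\dots,f_N$ and the antifermions in $f_1,\dots,f_{\bar N}$. In (3.2) we make the unitary change of basis

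$$u_i=(\tilde f_i+\tilde f_i^*)/\sqrt2,\qquad v_i=(\tilde f_i-\tilde f_i^*)/\sqrt2,\qquad i\le\bar N.$$

Each $u_i$ satisfies (5.13). We may therefore delete the entries of $D_{y_0}$ in the rows and columns of the $u_i$, at the price of an error of the size (5.3).

After this deletion, the row and the column of $u_i$ each contain a single nonzero entry, namely $\langle u_i,\nu v_i\rangle=\langle v_i,\nu u_i\rangle=n_i$. Expanding along these rows and columns removes all remaining entries that involve a $v_i$, and gives the factor $\prod_{i\le\bar N}(-n_i^2)$. Up to the error (5.3) we obtain

$$W(y_0)=\prod_{i\le\bar N}n_i^2\times\begin{cases}1,&\bar N=N,\\ n_N+\langle\tilde f_N,D_{y_0}\tilde f_N\rangle,&\bar N=N-1.\end{cases}\tag{5.15}$$

The last matrix element is again of the size (5.3), and what remains is $W^{\rm H}$. This completes the proof of (III).

## 6 Comparison with bosons

The cancellation (2.5) has no counterpart for a massless scalar field, whose deviation kernel is real and symmetric. We use only the derivative of that field, which is free of infrared difficulties. Let $\mathcal N(y_0)$ be the mean number of outgoing bosons in the delayed state $f$. We assume that its Planck value

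$$\mathcal N^{\rm H}=\int_0^\infty\frac{|f(k)|^2}{e^{2\pi k}-1}\,dk$$

is finite. The following statement is proved in Appendix D.

**(IV)** *Assume (B). For every such state, $\mathcal N(y_0)\le\mathcal N^{\rm H}$ at all times, and*

$$\int_{-\infty}^{\infty}\frac{\ln\big(\mathcal N^{\rm H}-\mathcal N(y_0)\big)}{1+y_0^2}\,dy_0>-\infty.\tag{6.1}$$

Thus the restriction (4.5) applies to all bosonic states, whatever their energy distribution. For the two-dimensional null shell, Ref. [8] found a negative and non-exponential correction for one family of packets. By (IV), no packet has a positive correction and none converges exponentially.

## 7 Conclusions

We have found the optimal laws for the approach of inclusive fermion probabilities to their thermal values. In ordinary units, for the dilatonic black hole and for the null shell, they are as follows.

| States | Fastest approach |
|---|---|
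| arbitrary | $\exp(-c\,e^{\lambda y_0/2})$ |
| $e^{\tau k}f\in L^2$ | $\exp(-c\,e^{\pi y_0/(\beta+2\tau)})$ |
| bounded energy | $e^{-\omega(y_0)}$, for any nondecreasing $\omega$ with $\int^\infty\omega(y)y^{-2}dy<\infty$ |

The last line holds for every collapse satisfying (A). For $\tau>0$, the same states attain the second line in every such collapse. The tails of positive energy wave functions therefore do not by themselves make the approach slow. They do so for bosons and for fermions of bounded energy.

The limits on the rate hold for all numbers of particles. We have shown that the first two lines are attained when $|N-\bar N|\le1$, and we do not know whether they are attained for larger net charge. Masses, backscattering and back reaction have not been considered.

## Appendix A. Estimating the kernel near the horizon

We prove property (ii). With $U=e^{-y_1}$ and $z=e^{-w}$, formula (2.4) becomes

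$$D(y_1,w)=\frac{e^{-(y_1+w)/2}}{2\pi i}K(U,z),\qquad K(U,z)=\frac{\sqrt{\varphi'(U)}\sqrt{\varphi'(z)}}{\varphi(z)-\varphi(U)}-\frac1{z-U}.\tag{A.1}$$

Choose $R_1<1$ such that $\varphi$ is analytic and injective in a neighbourhood of the disc $|z|\le R_1$. The poles at $z=U$ cancel, so $K$ is analytic and bounded for $|U|,|z|\le R_1$.

Next choose $R<R_1/4$ such that $|\varphi(z)|\le\varphi(R_1)/2$ for $|z|\le2R$. For such $z$ and for real $U\ge R_1$,

$$|K(U,z)|\le C\left(\frac{\sqrt{\varphi'(U)}}{\varphi(U)}+\frac1U\right).\tag{A.2}$$

The right side is square integrable, because $\int_{R_1}^\infty\varphi'\varphi^{-2}dU\le1/\varphi(R_1)$. Hence $K(\cdot,z)$ is a bounded analytic function of $z$ in the disc $|z|<2R$, with values in $L^2(\mathbb R_+,dU)$.

Since $|dU|=e^{-y_1}dy_1$, all the statements in (ii) follow with $Y=-\ln R$. The antiperiodicity comes from the factor $e^{-w/2}$.

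## Appendix B. Continuing the kernel into the strip

We prove property (iii). The function $x_{\rm H}=-e^{-y}$ also satisfies (B), and $2\pi iD$ is the difference of the kernels

$$G(z_1,z_2)=\frac{\sqrt{x'(z_1)}\sqrt{x'(z_2)}}{x(z_1)-x(z_2)}\tag{B.1}$$

formed with $x$ and with $x_{\rm H}$. By injectivity their only singularity in $S\times S$ is the pole at $z_1=z_2$, which cancels in the difference. So $D$ is analytic in $S\times S$.

Let $z_1$ and $z_2$ be at distance at least $\delta$ from each other and from the boundary of $S$. Koebe's one-quarter theorem gives $|x(z_1)-x(z_2)|\ge\frac\delta4|x'(z_j)|$ for $j=1,2$, and so $|G|\le4/\delta$. The maximum principle in $z_2$ extends the resulting bound for $D$ across the diagonal. Thus $D$ is bounded on every product of smaller closed strips.

For distinct $t_1,t_2\in(-\pi,\pi)$, consider the operator with kernel $G(y_1+it_1,y_2+it_2)$. Up to unitary factors it is the Cauchy transform between the spaces $L^2$ of arc length on the disjoint curves $x(\mathbb R+it_2)$ and $x(\mathbb R+it_1)$.

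We use the following theorem of Coifman, McIntosh and Meyer and of David [12]. Let $\Gamma$ lie on a Lipschitz graph with constant at most $1$. Let $\mu$ be a measure on the complement of $\Gamma$ which gives mass at most $\kappa\varrho$ to every disc of radius $\varrho$. Then $h\mapsto\int_\Gamma h(\zeta)(z-\zeta)^{-1}|d\zeta|$ is bounded from $L^2(\Gamma)$ to $L^2(\mu)$, with a bound depending only on $\kappa$.

By (B), each of our curves consists of at most $J$ arcs along which both coordinates are monotone. After a rotation by $\pm\pi/4$, such an arc lies on a Lipschitz graph with constant at most $1$. Its length inside a disc of radius $\varrho$ is at most $4\varrho$. The operators with kernels $D(y_1+it_1,y_2+it_2)$ are therefore bounded uniformly in $t_1\ne t_2$.

Now let $\hat g_1$ and $\hat g_2$ be smooth and compactly supported. Shifting both contours in $\langle g_1,Dg_2\rangle$ gives

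$$|\langle g_1,Dg_2\rangle|\le C\,\|e^{t_1k}g_1\|\,\|e^{-t_2k}g_2\|.\tag{B.2}$$

If each $\hat g_j$ is supported on one half-line, we choose the sign of $t_j$ so that the weight is $e^{-|t_j||k|}$, and we let $|t_j|\to\pi$. By density, and by splitting general functions according to the sign of $k$, we obtain

$$|\langle g_1,Dg_2\rangle|\le C\,\|e^{-\pi|k|}g_1\|\,\|e^{-\pi|k|}g_2\|$$

on all of $L^2$. This is (2.7).

It remains to check (B) for the two models. The map $y\mapsto e^{-y}$ sends $S$ injectively onto $\mathbb C\setminus(-\infty,0]$. On this domain both $\ln(1+U)$ and the principal branch of Lambert's function [13], which solves $\varphi e^\varphi=U$, are analytic and injective. The real axis presents no problem, so we consider a line $\mathrm{Im}\,y=t\neq0$.

For the dilatonic black hole, $x'=(1+e^y)^{-1}$. Along the line $\mathrm{Im}\,x'$ has a fixed sign. The sign of $\mathrm{Re}\,x'$ is that of $1+e^{\mathrm{Re}\,y}\cos t$, which changes at most once.

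For the shell, $x'=w/(1+w)$, where $w=\varphi(e^{-y})$ satisfies $w+\ln w=-y$. The sign of $\mathrm{Im}\,x'$ is that of $\mathrm{Im}\,w$, which is fixed along the line. With $\theta=\arg w$, the real part of $x'$ vanishes only if $|w|=-\cos\theta$. At such a point

$$-t=\mathrm{Im}\,w+\theta=\theta-\sin\theta\cos\theta.$$

The right side is strictly increasing in $\theta$, so there is at most one such point. Both models thus satisfy (B) with $J=2$.

## Appendix C. Computing two limits

We first show that $W(y_0)\to0$ as $y_0\to-\infty$. Let $g$ be continuous and compactly supported. Since $x'\to1$, the function $\xi\mapsto(VT_{y_0}g)(x(y_0)+\xi)$ tends to $g$ pointwise. It has the same norm as $g$, so it also converges in $L^2$. As $P_-$ commutes with translations,

$$\langle T_{y_0}g,QT_{y_0}g\rangle=\|P_-VT_{y_0}g\|^2\to\|P_-g\|^2.\tag{C.1}$$

By density this holds for all $g\in L^2$, and the limit is zero for a wave function. Every inclusive probability is bounded by a one-particle probability, and the claim follows.

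We turn to (4.4). Split $T_{y_0}\tilde f=g_<+g_>$ at $y=Y$. Then

$$\|g_<\|=O(y_0^{1/2-m}),\qquad\int e^{-y/2}|g_>|\,dy=O(y_0^{-m}).$$

By (ii), $\Delta W=\langle g_<,Dg_<\rangle+o(y_0^{1-2m})$. The function $y_0^{m-1/2}e^{i\epsilon y_0}g_<$ differs by $o(1)$ in $L^2$ from

$$u(y)=y_0^{-1/2}\,v(y/y_0)\,e^{i\epsilon y},\tag{C.2}$$

where $v(s)=A(1-s)^{-m}$ for $s<0$ and $v(s)=0$ for $s>0$. We have $\|v\|^2=|A|^2/(2m-1)$, so it suffices to prove that $\langle u,Du\rangle\to-n(\epsilon)\|v\|^2$. Since $D$ is bounded, we may assume for this purpose that $v$ is smooth and compactly supported in $s<0$.

The spectrum of $u$ concentrates at $\epsilon$, so that $\langle u,n(k)u\rangle\to n(\epsilon)\|v\|^2$. Let $y(x)$ be the inverse of $x(y)$, and put $w(x)=u(y(x))$. On the support of $w$ the derivative $y'(x)$ tends to $1$ uniformly. Hence $\|Vu-w\|\to0$ and $\|(-i\partial_x-\epsilon)w\|\to0$. Finally,

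$$\|P_-w\|\le\epsilon^{-1}\|(-i\partial_x-\epsilon)w\|.$$

Thus $\langle u,Qu\rangle\to0$, which proves (4.4).

## Appendix D. Deriving the inequality for bosons

The annihilator of the bosonic state $f$ is, up to a constant, the derivative of the field smeared with $h$, where $\hat h(k)=f(k)/\sqrt k$ for $k>0$ and $\hat h=0$ otherwise. The condition $\mathcal N^{\rm H}<\infty$ means that $h$ belongs to the Sobolev space $H^{1/2}$. Test functions transform as scalars. For smooth compactly supported $h$, the two-point functions of the incoming vacuum and of the thermal state are the quadratic forms

$$q(h)=\int_{-\infty}^0|p|\,\big|\widehat{h\circ y}(p)\big|^2dp,\qquad q_{\rm H}(h)=\int_{-\infty}^\infty\frac{k\,|\hat h(k)|^2}{e^{2\pi k}-1}\,dk.\tag{D.1}$$

The difference $q_{\rm H}-q$ is the form $\mathcal B$ with kernel

$$B(y_1,y_2)=\frac1{2\pi}\left[\frac{x'(y_1)x'(y_2)}{(x(y_1)-x(y_2))^2}-\frac1{4\sinh^2\frac12(y_1-y_2)}\right].\tag{D.2}$$

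Under (B) this kernel is analytic in $S\times S$.

We show that $\mathcal B$ is positive by the classical comparison of Bergman kernels [14]. The function $x$ is injective, real on the real axis and increasing there. It therefore maps $S_+=\{0<\mathrm{Im}\,y<\pi\}$ into the upper half-plane. Consequently $\Lambda\Phi=x'\cdot(\Phi\circ x)$ is a contraction from the Bergman space of the half-plane to that of $S_+$. The reproducing kernels of these two spaces are

$$-\frac1{\pi(z-w^*)^2}\qquad\text{and}\qquad-\frac1{4\pi\sinh^2\frac12(z-w^*)}.$$

The positive operator $1-\Lambda\Lambda^\dagger$ thus has the kernel $2B(z,w^*)$. Letting $z$ and $w$ tend to the real axis, we obtain

$$0\le\mathcal B(h,h)\le q_{\rm H}(h)\le C\|h\|_{H^{1/2}}^2.\tag{D.3}$$

The forms extend by continuity to $H^{1/2}$, and for a bosonic state

$$\mathcal N^{\rm H}-\mathcal N(y_0)=\mathcal B(T_{y_0}h,T_{y_0}h)\ge0.$$

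This is the first assertion of (IV).

As $y_0\to-\infty$, the injective functions $x(y_0+z)-x(y_0)$ form a normal family in $S$, by Koebe's distortion theorem. They tend to $z$ on the real axis, and hence locally uniformly in $S$. The translated kernel (D.2) therefore tends locally uniformly to the kernel for $x(y)=y$. By (D.3) and density the forms converge on $H^{1/2}$. For $x(y)=y$ the form $q$ vanishes on positive frequencies, so that $\mathcal B(T_{y_0}h,T_{y_0}h)\to\mathcal N^{\rm H}>0$.

We may thus fix a translate $h_1$ of $h$ with $\mathcal B(h_1,h_1)>0$. The function $\Phi(y_0)=\mathcal B(h_1,T_{y_0}h)$ is not identically zero. Because $h$ contains only positive frequencies, $\Phi$ is bounded and analytic for $\mathrm{Im}\,y_0<0$ and continuous up to the real axis. The Schwarz inequality for $\mathcal B$ gives

$$\mathcal N^{\rm H}-\mathcal N(y_0)\ge|\Phi(y_0)|^2/\mathcal B(h_1,h_1).\tag{D.4}$$

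Theorem (a) of Section 4 now yields (6.1).
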